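\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\newcommand{\rk}{\operatorname{rk}}

\title{\bf Coloring Chains by Their Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chain graphs $U(m,R,\delta)$ arise in compression when sender and receiver hold slightly different priors. Golowich showed that, for $R\ge 2\delta+1$ and large $m$, their chromatic number is $\log^{(2\delta)}m$ times a coefficient between $2^{(R-2\delta-4)/2}$ and $2^{2^{2R+2}}$. We give a short, self-contained proof that also narrows this range, to between $2^{R-2\delta-1}-o(1)$ and $R^{(2\delta+1)R}$. The upper bound comes from one direct coloring, based on the fact that adjacent chains of the same order type contain shifted copies of one sequence. The lower bound comes from a greedy choice made separately at each vertex. The same tools give short proofs of Golowich's two theorems on graph homomorphisms.
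\end{abstract}

\section{Introduction}

Let $m,R,\delta$ be positive integers. A \emph{chain} is a sequence $\MA=\langle A_0,\dots,A_\delta\rangle$ of sets with
\[
A_0\subseteq A_1\subseteq\dots\subseteq A_\delta\subseteq\{0,\dots,m-1\},\qquad |A_0|=1,\qquad |A_\delta|\le R.
\]
The graph $U(m,R,\delta)$ has the chains as its vertices. Two chains $\MA,\MB$ are adjacent when
\begin{equation}\label{eq:adj}
A_0\ne B_0,\qquad A_i\subseteq B_{i+1}\ \text{ and }\ B_i\subseteq A_{i+1}\quad\text{for }0\le i<\delta .
\end{equation}
Work of Haramaty and Sudan \cite{HS} gives $\chi(U(m,R,\delta))\le 2^{O(R)}\log^{(\delta)}m$. Golowich \cite{G} found the true order of growth in $m$: for fixed $R\ge2\delta+1$ and large $m$,
\begin{equation}\label{eq:G}
2^{(R-2\delta-4)/2}\log^{(2\delta)}m+o(1)\ \le\ \chi(U(m,R,\delta))\ \le\ 2^{2^{2R+2}}\log^{(2\delta)}m .
\end{equation}
In this paper we prove a stronger form of \eqref{eq:G} by a simpler argument. No outside result is used in the proofs.

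\medskip
{\bf Notation.} Graphs are finite and simple, $N(x)$ is the set of neighbors of $x$, and $[n]=\{1,\dots,n\}$. We write $\log$ for the binary logarithm and $\log^{(j)}$ for its $j$-th iterate. For a finite set $A$ of integers, $\rk_A(x)=i$ means that $x$ is the $i$-th smallest element of $A$. Results of \cite{G} are numbered as in its arXiv version.

\subsection{Motivation}

In the model of Juba, Kalai, Khanna and Sudan \cite{JKKS}, a sender compresses a message using a prior that the receiver knows only approximately. The deterministic scheme of \cite{HS} surrounds the message with a chain of sets of comparably likely messages and transmits a color of that chain. A coloring with fewer colors thus gives a shorter encoding.

Chain graphs also govern local colorings. Suppose a graph is properly colored with $m$ colors and every ball of radius $\delta$ contains at most $R$ of them. Listing the color sets of the balls around each vertex gives a homomorphism to $U(m,R,\delta)$. The case $\delta=1$ was studied by Erd\H os, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress \cite{E} and by Szegedy and Vishwanathan \cite{SV}.

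\subsection{Overview of results}

\begin{theorem}\label{thm:main}
Let $\delta\ge1$ and $R\ge2\delta+1$.
\begin{enumerate}
\item[(a)] If $\log^{(2\delta)}m\ge1$, then $\chi(U(m,R,\delta))\le R^{(2\delta+1)R}\log^{(2\delta)}m$.
\item[(b)] As $m\to\infty$, we have $\chi(U(m,R,\delta))\ge 2^{R-2\delta-1}\log^{(2\delta)}m-o(1)$.
\end{enumerate}
\end{theorem}

In the remaining range $R\le2\delta$, the chromatic number is at most $(R+2)^R$ for all $m$ (Corollary~\ref{cor:small}). So the hypothesis $R\ge2\delta+1$ is necessary for the lower bound, here and in \cite{G}.

Both $R^{(2\delta+1)R}\le2^{R^3}$ and $(R+2)^R$ are at most $2^{2^{R+2}}$. Hence we recover the upper bound of \cite[Theorem 14]{G} for every $R$ and $\delta$, together with its refinement for exponentially growing chains \cite[Theorem 15]{G}. Part (b) implies the lower bound of \cite[Corollary 24]{G}.

Golowich derives \eqref{eq:G} from two theorems on homomorphisms. Our proof bypasses them, but each follows quickly from one of our lemmas. A homomorphism $\phi:H\to G$ is \emph{complete} if $x$ and $z$ are adjacent whenever $\phi(z)\in\phi(N(x))$ and $\phi(x)\in\phi(N(z))$.

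\begin{theorem}\label{thm:up}
Let $r\ge1$ and $\chi(G)>2$. If a homomorphism $\phi:H\to G$ has $|\phi(N(x))|\le r$ for all $x$, then $\chi(H)\le\lceil r2^r\log\log\chi(G)\rceil$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let $r\ge2$ and let $\phi:H\to G$ be a complete homomorphism. Assume that for each vertex $v$ of $G$ and any neighbors $u_1,\dots,u_r$ of $v$, repetitions allowed, some $x$ has $\phi(x)=v$ and $u_1,\dots,u_r\in\phi(N(x))$. If $n=\chi(H)$, then $\chi(G)\le2^{\,n+2^{n/2^{r-2}}}$.
\end{theorem}

The statement of \cite[Theorem 1]{G} is printed with $2^r$ in place of $r2^r$. This appears to be a misprint: the proof there ends with $r2^r$, both applications use $r2^r$, and so does \cite[Theorem 2.4]{E}. We do not prove the printed form. Theorem~\ref{thm:low} is \cite[Theorem 2]{G} with the term $2n$ in the exponent improved to $n$. The condition $r\ge2$ is implicit there, since the induction starts at $r=2$.

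Several of our ingredients are old.
\begin{itemize}
\item Passing to the highest digit where two integers differ is the device behind the stepping-up lemma \cite{EHR} and Cole--Vishkin color reduction \cite{CV}.
\item Lemma~\ref{lem:cover} is the usual random construction of independent families and hash families \cite{KS,FK}. Our proof of Theorem~\ref{thm:up} is in essence that of \cite{E,SV}, written in terms of digits.
\item The idea of halving a set of colors comes from \cite[Theorem 2.3]{E} and \cite[Lemma 17]{G}.
\item The bound for shift graphs is classical \cite{EH,L} and was brought to this problem in \cite{HS}. Graphs defined by a single order type of pairs of sets are related to shift graphs in \cite{AKRR}.
\end{itemize}
What we add is the direct coloring of Section~\ref{sec:chains} and the vertex-by-vertex form of the halving in Section~\ref{sec:lower}.

\section{Binary Digits and Upper Bounds}

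We use randomness only in the following lemma.

\begin{lemma}\label{lem:cover}
Let $M>1$. Consider at most $M$ partial functions from a finite set to a set of size $q$, each defined on at most $s$ points. There is a family of at most $\lceil q^s\ln M\rceil$ total functions that contains an extension of each of them.
\end{lemma}

\begin{proof}
Pick $n=\lceil q^s\ln M\rceil$ functions uniformly and independently. The expected number of partial functions left without an extension is at most $M(1-q^{-s})^n<Me^{-n/q^s}\le1$.
\end{proof}

For distinct integers $x,y\ge0$, let $d(x,y)$ be the highest position at which their binary digits differ, where the units digit has position $0$. Since $2^{d(x,y)}\le\max(x,y)$,
\begin{equation}\label{eq:range}
x,y<T\quad\Longrightarrow\quad d(x,y)<\log T.
\end{equation}
If $x<y<z$, then $y$ has digit $1$ at position $d(x,y)$ and digit $0$ at position $d(y,z)$. Therefore
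\begin{equation}\label{eq:d}
d(x,y)\ne d(y,z)\qquad\text{and}\qquad d(x,z)=\max\{d(x,y),d(y,z)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Put $m=\chi(G)$, $L=\log m$ and $k=\lceil L\rceil$. Pulling back a coloring of $G$ gives a proper coloring $c:V(H)\to\{0,\dots,m-1\}$ in which each $N(x)$ has at most $r$ colors.

If $r=1$, two colors suffice: record whether $c(x)$ is below the common color of the neighbors of $x$. So let $r\ge2$. We may assume $m>r2^r\log\log m$, since $\chi(H)\le m$. This forces $m>2^r$ and $m>16$, so $k\ge r$ and $L>4$.

For each $x$, choose $r$ positions in $\{0,\dots,k-1\}$ that include $d(c(x),c(y))$ for all $y\in N(x)$. Let $p_x$ be the partial function giving the digits of $c(x)$ at these positions. If $x$ and $y$ are adjacent, then $p_x$ and $p_y$ disagree at $d(c(x),c(y))$. So coloring each $x$ by any total extension of $p_x$ is proper. The number of possible $p_x$ is at most
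\[
\binom kr2^r\le2k^r\le\bigl(\sqrt2\,(L+1)\bigr)^r\le e^{r\log L},
\]
where the last step uses $L>4$. By Lemma~\ref{lem:cover}, $\lceil r2^r\log L\rceil$ extensions suffice.
\end{proof}

\subsection{Chain graphs: orbits}

\begin{definition}
Let $A,B$ be finite sets of integers of equal size, and let $f:A\to B$ be the increasing bijection. An \emph{orbit of length $t$} for $(A,B)$ is a nonconstant sequence $x_1,\dots,x_t$ in $A$ with $f(x_i)=x_{i+1}$ for $i<t$.
\end{definition}

As $f$ is increasing, the differences $x_{i+1}-x_i$ all have the same sign. Thus every orbit is strictly monotone.

The \emph{order type} of a chain $\MA$ is the word that lists $\min\{i:x\in A_i\}$ as $x$ runs through $A_\delta$ in increasing order.

\begin{lemma}\label{lem:orbit}
If adjacent chains $\MA,\MB$ have the same order type, then $(A_\delta,B_\delta)$ has an orbit of length $2\delta+1$.
\end{lemma}

\begin{proof}
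The increasing bijection $f:A_\delta\to B_\delta$ maps each $A_i$ onto $B_i$. So \eqref{eq:adj} says that $f(A_i)\subseteq A_{i+1}$ and $A_i\subseteq f(A_{i+1})$ for $i<\delta$. Starting from the element $\alpha$ of $A_0$, we can therefore apply either $f$ or $f^{-1}$ a total of $\delta$ times without leaving $A_\delta$. The sequence $f^{-\delta}(\alpha),\dots,\alpha,\dots,f^{\delta}(\alpha)$ is nonconstant because $A_0\ne B_0$.
\end{proof}

\begin{corollary}\label{cor:small}
If $R\le2\delta$, then $\chi(U(m,R,\delta))\le(R+2)^R$.
\end{corollary}

\begin{proof}
Cut each chain off after its set of index $\lceil R/2\rceil$; this preserves adjacency. A set of size at most $R$ cannot contain an orbit of length $2\lceil R/2\rceil+1$. By Lemma~\ref{lem:orbit}, the order type of the shortened chain is a proper coloring. It is a word of length at most $R$ on at most $R+1$ letters.
\end{proof}

\section{Upper bound for chain graphs}\label{sec:chains}

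We now shorten an orbit one term at a time, taking a logarithm of the universe at each step. For a set $A=\{a_1<\dots<a_s\}$ of nonnegative integers, let
\[
\partial A=\{d(a_i,a_{i+1}):1\le i<s\}.
\]
The \emph{gap word} of $A$ lists the ranks of $d(a_1,a_2),\dots,d(a_{s-1},a_s)$ in $\partial A$.

\begin{lemma}\label{lem:step}
If $A,B$ have the same gap word and $(A,B)$ has an orbit of length $t\ge3$, then $(\partial A,\partial B)$ has an orbit of length $t-1$.
\end{lemma}

\begin{proof}
The largest letter of the gap word is $|\partial A|=|\partial B|$. Let $f:A\to B$ and $f':\partial A\to\partial B$ be the increasing bijections. Equality of the gap words means that
\[
d(x,y)\in\partial A\qquad\text{and}\qquad f'(d(x,y))=d(f(x),f(y))
\]
for consecutive elements $x,y$ of $A$. The maximum formula in \eqref{eq:d} extends this to all distinct $x,y\in A$.

Given an orbit $x_1,\dots,x_t$, put $y_i=d(x_i,x_{i+1})$ for $i<t$. Then $f'(y_i)=y_{i+1}$ for $i<t-1$. Also $y_1\ne y_2$ by \eqref{eq:d}, since $x_1,x_2,x_3$ is strictly monotone.
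\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $L=\log^{(2\delta-1)}m\ge2$. For each chain $\MA$, the set $\partial^{2\delta-1}A_\delta$ has at most $R-1$ elements, and by \eqref{eq:range} they lie in $[0,L)$. There are at most $(L+2)^{R-1}\le L^{2(R-1)}$ such sets $X$. Apply Lemma~\ref{lem:cover} to their rank functions $\rk_X$, with $q=s=R-1$. We obtain a family $\mathcal H$ that contains an extension of every $\rk_X$, with
\[
|\mathcal H|\le\lceil2(R-1)^R\ln L\rceil\le\tfrac2eR^R\log L+1\le R^R\log L.
\]
Color a chain $\MA$ by the following data:
\begin{enumerate}
\item its order type;
\item the gap words of $A_\delta,\ \partial A_\delta,\ \dots,\ \partial^{2\delta-2}A_\delta$;
\item a function $h\in\mathcal H$ that extends the rank function of $\partial^{2\delta-1}A_\delta$.
\end{enumerate}
Items 1 and 2 consist of $2\delta$ words, each of length at most $R$ on at most $R-1$ letters. Padding with blanks shows that each word has at most $R^R$ values. So we use at most $R^{(2\delta+1)R}\log L$ colors.

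Suppose that adjacent chains $\MA,\MB$ have the same color. Put $X=\partial^{2\delta-1}A_\delta$ and $Y=\partial^{2\delta-1}B_\delta$. Lemma~\ref{lem:orbit}, followed by $2\delta-1$ applications of Lemma~\ref{lem:step}, gives an orbit $x_1,x_2$ for $(X,Y)$. Then $x_2\in X\cap Y$, and
\[
\rk_X(x_1)=\rk_Y(x_2)=h(x_2)=\rk_X(x_2).
\]
This contradicts $x_1\ne x_2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds follow from one lemma.

\begin{lemma}\label{lem:palette}
Let $r\ge2$. Suppose that each ordered pair $(v,u)$ of adjacent vertices of $G$ is given a \emph{palette} $P_{v,u}\subseteq[n]$, so that
\begin{enumerate}
\item[(i)] $P_{v,u}\cap P_{u,v}=\emptyset$;
\item[(ii)] $P_{v,u_1}\cap\dots\cap P_{v,u_r}\ne\emptyset$ for all $u_1,\dots,u_r\in N(v)$, repetitions allowed.
\end{enumerate}
Then $\chi(G)\le2^{\,n+2^{s}}$, where $s=n/2^{r-2}$.
\end{lemma}

\begin{proof}
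At each vertex $v$, start with $C=[n]$. As long as $|C|>s$ and some neighbor $u$ has $|C\cap P_{v,u}|\le|C|/2$, replace $C$ by $C\cap P_{v,u}$. This stops after at most $r-2$ steps, at a set $C_v$. Color $v$ by $C_v$ and, if $|C_v|\le s$, also by the family $\{C_v\cap P_{v,u}:u\in N(v)\}$. At most $2^n\cdot2^{2^s}$ colors occur.

Suppose that adjacent vertices $u,v$ have the same color, and let $C=C_u=C_v$. If $|C|>s$, the stopping rule shows that $P_{v,u}$ and $P_{u,v}$ each contain more than half of $C$. This contradicts (i).

If $|C|\le s$, the two families agree, so $C\cap P_{u,v}=C\cap P_{v,w}$ for some $w\in N(v)$. By (i), $C\cap P_{v,w}\cap P_{v,u}$ is empty. But this set is an intersection of at most $r$ palettes at $v$, which contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take a proper $n$-coloring of $H$. Let $P_{v,u}$ be the set of colors of the vertices $x$ with $\phi(x)=v$ and $u\in\phi(N(x))$. Completeness gives (i), and the other assumption gives (ii).
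\end{proof}

The \emph{shift graph} $S_t$ has the $t$-subsets of $\{0,\dots,m-1\}$ as its vertices. It joins $\{x_1,\dots,x_t\}$ to $\{x_2,\dots,x_{t+1}\}$ whenever $x_1<\dots<x_{t+1}$. We include the standard proof of its lower bound.

\begin{lemma}\label{lem:shift}
For fixed $t$ and large $m$, we have $\chi(S_t)\ge\log^{(t-1)}m$.
\end{lemma}

\begin{proof}
Since $S_1=K_m$, it suffices to show that $\chi(S_t)\le2^{\chi(S_{t+1})}$. Given a proper coloring of $S_{t+1}$, label each $t$-set $v$ with the set of colors of all $v\cup\{y\}$ with $y>\max v$. The color of $\{x_1<\dots<x_{t+1}\}$ belongs to the label of $\{x_1,\dots,x_t\}$ but not to that of $\{x_2,\dots,x_{t+1}\}$. So the labels form a proper coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a proper coloring of $U(m,R,\delta)$ with $n=\chi(U(m,R,\delta))$ colors. Put $G=S_{2\delta-1}$ and $r=R-2\delta+1\ge2$. For a vertex $v$ of $G$, let $v^{(i)}$ be the set of its middle $2i+1$ elements, so that $v^{(\delta-1)}=v$. For each neighbor $u$ of $v$, let $P_{v,u}$ be the set of colors of the chains
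\[
\langle v^{(0)},\dots,v^{(\delta-1)},B\rangle\qquad\text{with }u\cup v\subseteq B,\quad|B|\le R.
\]
Since $u$ is a shift of $v$, we have $u^{(0)}\ne v^{(0)}$, and $u^{(i)}\subseteq v^{(i+1)}$ and $v^{(i)}\subseteq u^{(i+1)}$ for $i<\delta-1$. So every chain used for $P_{v,u}$ is adjacent to every chain used for $P_{u,v}$, which gives (i). Each neighbor of $v$ has just one element outside $v$. Hence $B=v\cup u_1\cup\dots\cup u_r$ has at most $R$ elements, which gives (ii).

Write $K=2^{r-2}=2^{R-2\delta-1}$ and $L=\log^{(2\delta-1)}m$. Lemmas~\ref{lem:palette} and~\ref{lem:shift} yield
\[
L\le\log\chi(G)\le n+2^{n/K}.
\]
So either $n\ge K\log L$ or $2^{n/K}\ge L-K\log L$. In both cases, for large $m$,
\[
n\ge K\log(L-K\log L)=K\log L-o(1).\qedhere
\]
\end{proof}

\section{Conclusion}

The proof in \cite{G} translates colorings into independent set systems and invokes the Kleitman--Spencer theorem. Its upper bound then shortens the chains one set at a time, paying a factor exponential in the number of shortened neighbors, which is itself exponential in $R$. Its lower bound uses a recursive partition of the graph, two auxiliary families of chain graphs, and the asymptotics of the Lambert function.

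None of these steps is needed above. Both bounds come from the shift structure of chains, and this also explains the number $2\delta$: an orbit of length $2\delta+1$ survives $2\delta-1$ applications of $\partial$, and hashing supplies the last logarithm.

We have not tried to optimize the coefficient. For fixed $\delta$, Theorem~\ref{thm:main} places it between $2^{R-O(1)}$ and $2^{O(R\log R)}$, while the upper bound in \eqref{eq:G} is doubly exponential in $R$.

\end{document}
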